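\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hp}{\hat\varphi}
\newcommand{\la}{\lambda}

\title{Galois groupoids and non-integrability of cluster maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recurrences attached to quivers of mutation period 1, with a constant
coefficient in front of each of the two exchange monomials. Fordy and Hone conjectured that
the algebraic entropy is positive when one monomial has degree at least 3, which led them to a
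list of four integrable families. For the recurrences outside this list we prove a
dichotomy. Either the reduced symplectic map has the largest possible Galois groupoid, so
that it has no rational first integral, invariant fibration or symmetry, or it is the reduced
map of a Gale--Robinson recurrence.

The dichotomy holds for all exponents unless a certain monomial in the coefficients is a root
of unity. For arbitrary coefficients, including the coefficient-free case, it holds in every
order up to 7, and with at most finitely many exceptions in each higher order. The second
alternative does occur: infinitely many cluster maps of positive entropy have an integrable
reduction.
\end{abstract}

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{fz} provide many symplectic birational maps.
The simplest come from quivers that return to themselves, up to a cyclic relabelling of the
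nodes, after one mutation. Fordy and Marsh \cite{fm} showed that these period 1 quivers correspond
to the recurrences
\begin{equation}\label{rec}
x_{n+N}\,x_n=\alpha\prod_{j=1}^{N-1}x_{n+j}^{[a_j]_+}+\beta\prod_{j=1}^{N-1}x_{n+j}^{[-a_j]_+}
\end{equation}
with $\alpha=\beta=1$. Here $[a]_+=\max(a,0)$, and the integers $a_j=a_{N-j}$ are not all zero.
We allow any $\alpha,\beta\in\C^*$, although the Laurent property may then be lost.
Let $S_\pm=\sum_j[\pm a_j]_+$ be the degrees of the two monomials. We always assume that
(\ref{rec}) is \emph{indecomposable}, meaning that $N$ and the indices $j$ with $a_j\ne0$ have no
common factor. Otherwise it splits into independent copies of a shorter recurrence.

Fordy and Hone \cite{fh} proved that the map $\varphi$ defined by the recurrence reduces to a
symplectic map $\hp$, and asked when $\hp$ is Liouville integrable. Their Conjecture 3.1 says,
in particular, that $\varphi$ has positive algebraic entropy exactly when
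\begin{equation}\label{wild}
\max(S_+,S_-)\ge3 .
\end{equation}
Assuming the conjecture, their Theorem 3.12 lists four families with zero entropy. The last
consists of the three-term Gale--Robinson recurrences
\begin{equation}\label{GR}
x_{n+N}\,x_n=\alpha\,x_{n+p}\,x_{n+N-p}+\beta\,x_{n+q}\,x_{n+N-q},\qquad q\ne p,\,N-p,
\end{equation}
which belong to the integrable systems of Goncharov and Kenyon \cite{gk}. The recurrences
satisfying (\ref{wild}) are set aside in \cite{fh} on the strength of the entropy test.

Ishibashi and Kano \cite{ik} have since computed the entropy of sign-stable mutation loops,
which confirms part of the conjecture. For quivers with two nodes, Chen and Li \cite{cl}
excluded Laurent polynomial first integrals outside finite and affine type. Grigorev,
Kalidindi, Quintero Santander and Roeder \cite{gkqr} then excluded rational first integrals and
invariant fibrations. Their argument through the entropy is special to the plane: in higher
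dimensions, a product of two maps can have both positive entropy and first integrals.

A finer measure of integrability is the Galois groupoid of Malgrange \cite{mal}, which records
all the rational geometric structures that a map preserves. Casale and Roques \cite{cr} showed
that its Lie algebra is commutative for an integrable symplectic map. Casale and Davy \cite{cd}
showed that it is as large as possible for discrete Painlev\'e equations with general parameters.
Our purpose is to compute it for $\hp$, in any dimension, when (\ref{wild}) holds.
The answer, Theorem \ref{main}, is unconditional: under the hypotheses stated there, the groupoid is
maximal unless $\hp$ is the reduced map of (\ref{GR}).
The cases that we leave undecided are described in Remark \ref{open}.

\subsection{Outline of the paper}

Section 2 describes $\hp$ in terms of two coprime polynomials, defines the Galois groupoid, and
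states the main theorem.

In section 3 we show that a differential invariant of $\hp$ yields a convex invariant of the
tropical recurrence. The idea of following a Newton polytope through a mutation
is taken from \cite{acgk}; for tropicalisation of plane maps, see \cite{dl}.

Section 4 shows that convex invariants are rare. They can exist only when two polynomials
attached to (\ref{rec}) have the same largest root, and this root is less than 2.

Section 5 treats that resonant case. A convex invariant gives a bound on the number of
singularities that can escape confinement, in the sense of \cite{grp}. For general coefficients,
the resulting confined pattern produces a Gale--Robinson recurrence.

In section 6 we finish the proof. We also show that every reduced Gale--Robinson map is the
reduction of infinitely many recurrences with positive entropy. Thus the four families of \cite{fh}
do not contain all the recurrences for which $\hp$ is integrable.

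\section{Symplectic maps and their Galois groupoids}

Condition (\ref{wild}) is assumed only where this is stated.

\subsection{The reduced recurrence}

For a polynomial $R=\sum R_iz^i$ and sequences $(w_n)$, $(y_n)$, write
$(Rw)_n=\sum_i R_iw_{n+i}$ and $y_n^R=\prod_i y_{n+i}^{R_i}$. Let
\[
P_\pm(z)=1+z^N-\sum_{j=1}^{N-1}[\pm a_j]_+z^j .
\]
These polynomials are palindromic, and by Descartes' rule each has at most two positive roots.
If $S_\pm\ge3$ then $P_\pm$ has two simple positive roots $\la_\pm>1$ and $1/\la_\pm$. If
$S_\pm=2$ it has a double root at $1$, and if $S_\pm\le1$ it has no positive root. In the last two
cases we put $\la_\pm=1$.

Let $G$ be the monic greatest common divisor of $P_+$ and $P_-$, and put $Q_\pm=P_\pm/G$. The
multiplicity of $1$ as a root of $G$ is even, so $G$ and $Q_\pm$ are palindromic. The common degree
of $Q_\pm$ is even, since otherwise both would vanish at $-1$. We call it $2K$; it is positive
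because $P_+\ne P_-$. With $y_n=x_n^G$, the recurrence (\ref{rec}) becomes
\begin{equation}\label{red}
\alpha\,y_n^{-Q_+}+\beta\,y_n^{-Q_-}=1 .
\end{equation}
This defines a birational map $\hp:(y_0,\dots,y_{2K-1})\mapsto(y_1,\dots,y_{2K})$ of
$\T=(\C^*)^{2K}$. We say that $(Q_+,Q_-)$ is a \emph{Gale--Robinson pair} if it also arises in this
way from a recurrence (\ref{GR}), possibly of another order. In that case $\hp$ is the reduced map
of that recurrence, with the same $\alpha$ and $\beta$.

Let $V=\C^{2K}$, with coordinates $w_0,\dots,w_{2K-1}$, and put
\[
\ee=(1,0,\dots,0),\qquad \eta(w)=((Q_+-Q_-)w)_0,\qquad Y=\frac\beta\alpha\,y_0^{Q_+-Q_-}.
\]
Note that $\eta(\ee)=0$. Let $M_\pm\in GL_{2K}(\Z)$ send $(w_0,\dots,w_{2K-1})$ to
$(w_1,\dots,w_{2K})$, where $(Q_\pm w)_0=0$. In the coordinates $w_j=\log y_j$ we have
\begin{equation}\label{shear}
\hp(w)=M_+\bigl(w-\log(\alpha(1+Y))\,\ee\bigr),\qquad M_-w=M_+\bigl(w-\eta(w)\,\ee\bigr).
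\end{equation}
The companion matrices $M_\pm$ generate a hypergeometric group in the sense of \cite{bh}.

\begin{lem}\label{basic}
{\em (i)} The maps $\hp$ and $M_\pm$ preserve a constant symplectic form $\omega$ in the coordinates
$w_j$, with $\omega(\,\cdot\,,\ee)=\eta$.

{\em (ii)} The exchange matrix $B$ of the quiver has rank $2K$, and for $\alpha=\beta=1$ the map
$\hp$ is the reduced map of {\em \cite[Theorem 2.6]{fh}}.

{\em (iii)} The forms $\eta_n=\eta\circ M_+^n$, $n\in\Z$, span $V^*$.

{\em (iv)} The quotient $Q_-/Q_+$ is not a function of $z^d$ for any $d>1$.
\end{lem}

\begin{proof}
(i) Define $\omega(w,w')=\sum\hat b_{ij}w_iw'_j$ by
\begin{equation}\label{bez}
(1-zz')\sum_{i,j=0}^{2K-1}\hat b_{ij}\,z^iz'^j=Q_+(z)Q_-(z')-Q_-(z)Q_+(z').
\end{equation}
The matrix $(\hat b_{ij})$ is skew-symmetric. With its columns reversed it is, up to sign, the
B\'ezout matrix of the coprime polynomials $Q_\pm$, so it is nonsingular. Setting $z'=0$ gives
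$\omega(\,\cdot\,,\ee)=\eta$. By (\ref{bez}), shifting two sequences $w,w'$ by one step decreases
$\omega(w,w')$ by $(Q_+w)_0(Q_-w')_0-(Q_-w)_0(Q_+w')_0$. This vanishes when $w$ and $w'$ satisfy the
same relation $((1-t)Q_+w+tQ_-w)_0=0$. Such a relation defines each of $M_\pm$, and also the
linearisation of (\ref{red}).

(ii) The relations between the entries of $B$ in \cite[Lemma 2.3]{fh} say that $B$ satisfies
(\ref{bez}) with $P_\pm$ in place of $Q_\pm$. The generating function of $B$ is therefore
$G(z)G(z')$ times that of $(\hat b_{ij})$. Hence the shifts of $G$ form a $\Z$-basis of
$\mathrm{im}\,B\cap\Z^N$, as required in \cite[Lemma 2.9(a)]{fh}.

(iii) Identify $V^*$ with $\C[z]/(Q_+)$, so that composition with $M_+$ is multiplication by $z$.
Then $\eta$ is the class of $Q_+-Q_-$, which is a unit.

(iv) Otherwise $Q_\pm\in\Z[z^d]$. Let $G_0$ be a nonzero part of $G$ consisting of all terms with
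exponents in one class modulo $d$. Then $G_0Q_+$ and $G_0Q_-$ are parts of $P_+$ and $P_-$ with
the same lowest term and the same highest term. The only monomials shared by $P_+$ and $P_-$
are $1$ and $z^N$, so the class is $0$. Hence $P_\pm\in\Z[z^d]$, contrary to indecomposability.
\end{proof}

For $\alpha=\beta=1$, the recurrence (\ref{red}) is the U-system of Hone and Inoue \cite{hi}.

\subsection{Differential invariants}

For $k\ge0$, let $\Gamma_k$ be the group of $k$-jets at $0$ of local symplectomorphisms of $V$
fixing $0$. For $k\ge1$ it is the semidirect product of $Sp(V)$ with a unipotent group. Its Lie
algebra is $\bigoplus_{i=2}^{k+1}S^iV^*$, with the truncated Poisson bracket.

A \emph{symplectic $k$-frame} at $y\in\T$ is the jet of $\xi\mapsto y\exp\gamma(\xi)$, with
$\gamma\in\Gamma_k$. Such frames form the variety $\T\times\Gamma_k$. By (\ref{shear}), $\hp$ acts on them by
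\begin{equation}\label{prol}
\hp_k(y,\gamma)=(\hp(y),M_+\sigma_t\,\gamma),\qquad t=\frac Y{1+Y},
\end{equation}
where $\sigma_t$ is the jet of
\[
\xi\mapsto\xi-\log\bigl(1+t(\exp\eta(\xi)-1)\bigr)\,\ee .
\]
The coefficients of $\sigma_t^{\pm1}$ are polynomials in $t$, and $M_+\sigma_0=M_+$,
$M_+\sigma_1=M_-$. Every $\sigma_t$ lies in the group $\Sigma\cong(\C^k,+)$ of shears
$\xi\mapsto\xi-h(\eta(\xi))\,\ee$, where $h$ is a polynomial of degree at most $k$ with $h(0)=0$.

The Galois groupoid of a map consists of the jets that preserve all its rational differential
invariants, that is, the rational first integrals of its action on frames \cite[Section 4.1]{cr}.
We say that the groupoid of $\hp$ is \emph{maximal} if, for every $k$, the map $\hp_k$ has no
nonconstant rational first integral. Every frame is a symplectic one composed with a change of
variables at the source, and such changes commute with $\hp$. So maximality means that the groupoid
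contains all symplectic jets.

\begin{propn}\label{conseq}
If the groupoid is maximal, then no iterate $\hp^{\,n}$, $n\ge1$, preserves any of the following:
a nonconstant rational function; a nonzero rational vector field; a rational foliation or fibration
with leaves of dimension strictly between $0$ and $2K$; a rational Poisson bracket that is not a
constant multiple of the one given by $\omega$.
\end{propn}

\begin{proof}
If $H$ is a first integral of $\hp_k^{\,n}$, the elementary symmetric functions of its $n$ translates
are first integrals of $\hp_k$. Hence $H$ is constant. An invariant tensor field or distribution, expressed
in a symplectic $1$-frame, gives an invariant rational map from $\T\times Sp(V)$ to a space of
tensors or a Grassmannian. This map is constant and equivariant, so its value is fixed by $Sp(V)$.
But $Sp(V)$ fixes no nonzero vector and no proper nonzero subspace, and it fixes only one line of bivectors.
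\end{proof}

\subsection{The classification}

The tropical version of (\ref{red}) is
\begin{equation}\label{trop}
\min(u_n,v_n)=0,\qquad u=Q_+w,\quad v=Q_-w .
\end{equation}
It is equivalent to iterating the homeomorphism
\[
\tau(w)=M_+\bigl(w-[\eta(w)]_+\,\ee\bigr)
\]
of $\R^{2K}$, which equals $M_+$ where $\eta\le0$ and $M_-$ where $\eta\ge0$.

\begin{thm}\label{main}
Suppose that (\ref{rec}) satisfies (\ref{wild}) and at least one of the following conditions:
\begin{itemize}
\item[{\em (a)}] $\kappa=\alpha^{S_--2}\beta^{\,2-S_+}$ is not a root of unity;
\item[{\em (b)}] $\la_+\ne\la_-$, or $\la_+=\la_-\ge2$;
\item[{\em (c)}] $\tau$ has an unbounded orbit;
\item[{\em (d)}] $\mathrm{rank}\,B=2$, or $N\le7$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[{\em (1)}] the Galois groupoid of $\hp$ is not maximal;
\item[{\em (2)}] $\hp$ has a nonconstant rational first integral;
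\item[{\em (3)}] $(Q_+,Q_-)$ is a Gale--Robinson pair.
\end{itemize}
In cases {\em (b)} and {\em (c)} the groupoid is always maximal.
\end{thm}

Conditions (b)--(d) do not involve the coefficients, so they apply to the cluster maps themselves.
If (b) fails then $P_\pm(2)>0$, which bounds all the $|a_j|$. Thus (b) covers all but finitely
many exponent tuples of each order $N$.

\begin{exa}
The recurrence $x_{n+4}x_n=x_{n+1}x_{n+3}+x_{n+2}^c$ with $c\ge3$ has $\la_+=1<\la_-$, so the
groupoid of this four-dimensional map is maximal. The recurrence
\[
x_{n+6}\,x_n=(x_{n+2}\,x_{n+4})^6+x_{n+3}^{18}
\]
has $G=z^2-3z+1$ and $\la_+=\la_-=(3+\sqrt5)/2$. Its four-dimensional reduction also has maximal groupoid.
\end{exa}

\section{Newton polytopes of differential invariants}

We first dispose of invariants that do not depend on the point of $\T$.

\begin{lem}\label{gen}
A Zariski closed subgroup of $\Gamma_k$ that contains $M_+\sigma_t$ for all $t\ne0,1$ is the whole of $\Gamma_k$.
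\end{lem}

\begin{proof}
Let $k\ge1$. Being closed, the subgroup contains $M_+$ and every $\sigma_t$. The coefficient of
$\eta^i$ in $\log(1+t(\exp\eta-1))$ has degree exactly $i$ in $t$, so the $\sigma_t$ span $\Sigma$.
A closed subgroup of $\C^k$ is a linear subspace, so the subgroup contains $\Sigma$. The Hamiltonian
vector field of $\eta$ is $\pm\ee$. Conjugating by $M_+$, we see that the Lie algebra $\mathfrak g$
of the subgroup contains $\eta_n^i$ for all $n\in\Z$ and $2\le i\le k+1$.

The bracket $\{\eta_{m+n},\eta_m\}$ equals $\pm\eta(M_+^n\ee)$. The solution of $Q_+w=0$ with initial
data $\ee$ satisfies $\sum_{n\ge0}w_{n+2K}z^n=-1/Q_+(z)$, and therefore
\[
\sum_{n\ge1}\eta(M_+^n\ee)\,z^n=\frac{Q_-(z)}{Q_+(z)}-1 .
\]
Join $a,b\in\Z$ by an edge when $\{\eta_a,\eta_b\}\ne0$. By Lemma \ref{basic}(iv) this graph is connected.

If $b,c$ are joined, then bracketing $\eta_b^2$ with $\eta_c^2$ gives $\eta_b\eta_c\in\mathfrak g$. If also
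$\eta_a\eta_b\in\mathfrak g$, then
\[
\{\eta_a\eta_b,\eta_c^2\}=2\{\eta_a,\eta_c\}\,\eta_b\eta_c+2\{\eta_b,\eta_c\}\,\eta_a\eta_c
\]
shows that $\eta_a\eta_c\in\mathfrak g$. By connectedness $\mathfrak g$ contains all products
$\eta_a\eta_b$, so it contains $S^2V^*=\mathfrak{sp}(V)$ by Lemma \ref{basic}(iii). Each $S^iV^*$ is an irreducible
$\mathfrak{sp}(V)$-module containing $\eta^i$, so $\mathfrak g$ is the full Lie algebra. Finally,
$\Gamma_k$ is connected.
\end{proof}

Let $\mathcal R=\C[y_0^{\pm1},\dots,y_{2K-1}^{\pm1}]\otimes\C[\Gamma_k]$. The coordinate ring of a
simply connected semisimple group is factorial and has only constant units \cite{popov}. Hence $\mathcal R$
is factorial, and its units are the constant multiples of monomials $y^m$. The \emph{Newton polytope} of
$F\in\mathcal R$ is the convex hull of the exponents $m$ that occur in it. Let $r$ be the greatest common
divisor of the coefficients of $\eta$, and put $s=y^{\eta/r}$. The irreducible factors of $1+Y$ are the
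$s-\zeta$ with $\zeta^r=-\alpha/\beta$.

\begin{lem}\label{darb}
If $\hp_k$ has a nonconstant rational first integral, then there is an $F\in\mathcal R$, whose Newton polytope
$\Delta$ has more than one point, such that
\begin{equation}\label{dar}
\hp_k^*F=UF,\qquad U=\mathrm{const}\cdot y^\mu\prod_{\zeta^r=-\alpha/\beta}(s-\zeta)^{k_\zeta},
\end{equation}
with $\mu\in\Z^{2K}$ and $k_\zeta\in\Z$.
\end{lem}

\begin{proof}
Write the first integral as $F_1/F_2$ with coprime $F_i\in\mathcal R$. It depends on $y$, since otherwise
it would be constant by (\ref{prol}) and Lemma \ref{gen}. Let $Y'$ be $Y$ with all indices lowered by one.
The map $\hp_k$ is an isomorphism from $\{1+Y\ne0\}$ onto $\{1+Y'\ne0\}$. Hence $\hp_k^*F_1$ and
$\hp_k^*F_2$ are coprime in $\mathcal R[(1+Y)^{-1}]$. Their ratio is $F_1/F_2$, so $\hp_k^*F_i=UF_i$ for
a single unit $U$ of this ring. Take $F=F_1+cF_2$ with $c$ generic.
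\end{proof}

For $w\in\R^{2K}$, let $|\cdot|_w$ be the non-archimedean absolute value on $\C(y)$ that is given on Laurent
polynomials by $\log|\sum c_my^m|_w=\max\{m\cdot w:c_m\ne0\}$. For every rational function $h$ we have
\begin{equation}\label{gauss}
|h\circ\hp|_w=|h|_{\tau(w)} .
\end{equation}
Indeed, if $w$ has rationally independent coordinates then one monomial dominates in every Laurent polynomial,
and (\ref{gauss}) follows from (\ref{shear}). Both sides are continuous in $w$.

By a \emph{convex invariant} of $\tau$ we mean a function $g\not\equiv0$ on $\R^{2K}$ that is the maximum of
finitely many linear forms and satisfies $g\circ\tau=g$. Such a function is subadditive and positively
homogeneous. Let $\iota$ reverse the order of the coordinates.

\begin{propn}\label{crit}
If the groupoid of $\hp$ is not maximal, then $\tau$ has a convex invariant $g$ with $g\circ\iota=g$.
\end{propn}

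\begin{proof}
Take $F$ as in Lemma \ref{darb}, and let $f(w)=\max_{m\in\Delta}m\cdot w$. The coefficients of $F$ lie in a
finite-dimensional subspace $E\subset\C[\Gamma_k]$ that is stable under the operators
$(\rho(\gamma)h)(\gamma')=h(\gamma\gamma')$. We regard $F$ as a vector $F(y)$ of Laurent polynomials, and give
vectors the maximum norm. Then $\log|F|_w=f(w)$, and (\ref{dar}) reads
\begin{equation}\label{vec}
\rho(M_+\sigma_t)\,F(\hp(y))=U\,F(y).
\end{equation}
The entries of $\rho(M_+\sigma_t)^{\pm1}$ are polynomials in $t$, and $|t|_w\le1$, so this matrix is an isometry.
By (\ref{gauss}),
\begin{equation}\label{coc}
f(\tau w)-f(w)=\log|U|_w=\mu\cdot w+\frac1r\sum_\zeta k_\zeta\,[\eta(w)]_+ .
\end{equation}

Along a solution of (\ref{trop}) we have $[\eta(w)]_+=(Q_+w)_0$. So the right side of (\ref{coc}) is $(Lw)_0$
for some $L\in\mathbb Q[z]$ of degree at most $2K$. Write $L=L(1)z^K+(z-1)\nu(z)$ with $\deg\nu<2K$, and put
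$f_1(w)=f(w)-(\nu w)_0$. Then every solution satisfies
\begin{equation}\label{drift}
f_1(w_1,\dots,w_{2K})-f_1(w_0,\dots,w_{2K-1})=L(1)\,w_K .
\end{equation}
As $Q_\pm$ are palindromic, $n\mapsto w_{2K-n}$ is also a solution. Hence $f_1\circ\iota$ satisfies (\ref{drift})
with $-L(1)$ in place of $L(1)$, and $g=f_1+f_1\circ\iota$ is invariant. If $g$ were zero, then $f_1$ would be both
convex and concave, and $\Delta$ would be a point.
\end{proof}

\section{Convex invariants of the tropical recurrence}

\subsection{Positivity}

\begin{lem}\label{noline}
A convex invariant $g$ does not vanish identically on any line through the origin.
\end{lem}

\begin{proof}
By subadditivity, $g$ vanishes on such a line exactly when it is unchanged by translations along it. So we must show that
the gradients of $g$ span the dual space. Let $W$ be their span. Let $\tilde W$ be the corresponding span for
$\tilde g=g\circ M_+$, which has the same dimension. Invariance says that
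\begin{equation}\label{gg}
g(w)=\tilde g\bigl(w-[\eta(w)]_+\,\ee\bigr),
\end{equation}
so $W+\R\eta=\tilde W+\R\eta$.

Suppose that $\tilde g(\ee)=\tilde g(-\ee)=0$. Then $\tilde g$ is unchanged by translations along $\ee$, and
$g=\tilde g$. So $g$ is unchanged by translations along all the vectors $M_+^n\ee$. These span the space, so
$g\equiv0$, which is excluded.

There is therefore an open subset of the hyperplane $\eta=0$ on which the derivative of $\tilde g$ along $\ee$ is nonzero. At a
generic point of this subset, the gradients of $g$ and $\tilde g$ jump across the hyperplane by multiples of $\eta$. By
(\ref{gg}) these two multiples are different. Hence $\eta$ lies in $W$ or in $\tilde W$, and comparing dimensions gives
$W=\tilde W$. Thus $W$ contains $\eta$ and is stable under $M_+$. Now apply Lemma \ref{basic}(iii).
\end{proof}

\begin{lem}\label{pos}
{\em (i)} If $Q_+Q_-$ has a real root $\la>1$, then $\tau$ has no convex invariant.

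{\em (ii)} If $Q_+Q_-$ has no positive root, then any convex invariant is positive away from the origin.
If one exists, all orbits of $\tau$ are bounded and all integer orbits are periodic.
\end{lem}

\begin{proof}
(i) By symmetry let $Q_+(\la)=0$, and let $g$ be a convex invariant. Let $p(a,b)\in\R^{2K}$ be the initial data of the sequence
\[
w_n=\frac{a\,\la^n}{Q_-(\la)}+\frac{b\,\la^{-n}}{Q_-(1/\la)},\qquad\text{for which}\quad u_n=0,\quad v_n=a\la^n+b\la^{-n}.
\]
This sequence satisfies (\ref{trop}) at those $n$ for which $v_n\ge0$. In particular $\tau$ multiplies $p(1,0)$ by $\la$ and
$p(0,1)$ by $1/\la$, so $g$ vanishes at both points. For $(a,b)=(1,-1)$ we have $v_n\ge0$ for all $n\ge0$, whence
\[
g(p(1,-1))=g(p(\la^n,-\la^{-n}))\le\la^{-n}g(p(0,-1))\longrightarrow0 .
\]
For $(a,b)=(-\la,1/\la)$ we have $v_n\ge0$ for all $n\le-1$. Iterating backwards gives $g(p(-\la,1/\la))\le0$ in the same way.

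The vectors $(1,0)$, $(0,1)$, $(1,-1)$, $(-\la,1/\la)$ span the plane positively, because the sum of the last two has both
entries negative. So $g\le0$ on all the $p(a,b)$, and then $g=0$ there by subadditivity. This contradicts Lemma \ref{noline}.

(ii) The set $\{g\le0\}$ is a closed convex cone that is preserved by $\tau$. By Lemma \ref{noline} it contains no line. If it
is not $\{0\}$, its set of rays is homeomorphic to a compact convex set, and Brouwer's theorem gives a ray fixed by $\tau$.
This is a solution $w_n=w_0\,\theta^n$ with $w_0\ne0$ and $\theta>0$. Then (\ref{trop}) gives $Q_+(\theta)Q_-(\theta)=0$, a
contradiction. So $g$ is positive and its level sets are bounded. The last assertion follows because $\tau$ permutes $\Z^{2K}$.
\end{proof}

\subsection{The resonant case}

The next lemma uses the orbit of denominator exponents that appears in \cite[Proposition 3.2]{fh}.
Let $\epsilon_0,\dots,\epsilon_{N-1}$ be the standard basis of $\R^N$. Let $\pi:\R^N\to\R^{2K}$ be the map
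$d\mapsto((Gd)_0,\dots,(Gd)_{2K-1})$, so that $\pi(\epsilon_0)=\ee$.

\begin{lem}\label{orbit}
We have $\tau^j(\ee)=-\pi(\epsilon_{N-j})$ for $1\le j\le N$. In particular, $\tau^N(\ee)=-\ee$.
\end{lem}

\begin{proof}
Solve $\min(P_+d,P_-d)=0$ with initial data $\epsilon_0$. Then $d_N=-1$. For $1\le j\le N-1$, induction gives
$d_{N+j}=\max(-[a_{N-j}]_+,-[-a_{N-j}]_+)=0$. The sequence $Gd$ solves (\ref{trop}).
\end{proof}

\begin{propn}\label{res}
Suppose that (\ref{wild}) holds and that $\tau$ has a convex invariant $g$. Then $Q_\pm$ have no positive root, all orbits of
$\tau$ are bounded, and $\la_+=\la_-<2$.
\end{propn}

\begin{proof}
If $\la_+\ne\la_-$, the larger of them is a root of $Q_+Q_-$, contrary to Lemma \ref{pos}(i). So $\la_+=\la_-=\la>1$. The positive roots of
$P_\pm$ are then simple and belong to $G$, and Lemma \ref{pos}(ii) applies.

Since $G(1/\la)=0$, we have $\pi(\sum_j\la^{-j}\epsilon_j)=0$. By Lemma \ref{orbit} this says that
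$\ee=\sum_{j=1}^{N-1}\la^{-j}\,\tau^{N-j}(\ee)$. Applying $g$ and dividing by $g(\ee)>0$ gives
$1\le\sum_{j=1}^{N-1}\la^{-j}<1/(\la-1)$.
\end{proof}

\begin{propn}\label{small}
Suppose that (\ref{wild}) holds, that the groupoid is not maximal, and that $K=1$ or $N\le7$. Then $(Q_+,Q_-)$ is a Gale--Robinson pair.
\end{propn}

\begin{proof}
By Propositions \ref{crit} and \ref{res}, $G$ has a root $\la$ with $1<\la<2$. If $\deg G\le3$ then $\la+1/\la$ is an integer,
which is impossible. So $N\le7$ implies $K=1$.

Write $Q_\pm=1-b_\pm z+z^2$, where by symmetry $b_+>b_-$. We have $b_+\le1$, since there is no positive root. The tropical map is
\[
\tau(w_0,w_1)=\bigl(w_1,\ \max(b_+w_1,b_-w_1)-w_0\bigr).
\]
Let $g$ be as in Proposition \ref{crit}. As $g$ is symmetric and $\tau(1,0)=(0,-1)$, we can scale it to equal $1$ at $(\pm1,0)$ and
$(0,\pm1)$. It then equals $1$ at the images $(1,b_+)$ and $(-1,-b_-)$. Subadditivity gives $b_+-b_-\le2$ and $|b_-|\le2$.
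Five pairs $(b_+,b_-)$ remain.

For $(1,-1)$, the function $g$ equals $1$ at $(-1,1)$ and at its image $(1,2)$. Their sum is $(0,3)$, a contradiction. For $(0,-2)$, it
equals $1$ at $(-1,2)$ and at its image $(2,1)$. But $2(-1,2)+(2,1)=(0,5)$, again a contradiction. The other pairs are $(-1,-2)$, $(0,-1)$
and $(1,0)$. They come from (\ref{GR}) with $(N,p,q)=(4,1,2)$, $(5,1,2)$ and $(7,1,3)$ respectively.
\end{proof}

\section{Singularity patterns and coefficients}

Lemma \ref{orbit} has a converse: each passage of the tropical orbit from $\ee$ to $-\ee$ defines a recurrence.

\begin{lem}\label{seg}
Suppose that $\tau^{N'}(\ee)=-\ee$ with $N'>0$. Let $w,u,v$ be the solution of (\ref{trop}) with initial data $\ee$, and put
$G'(z)=-\sum_{n=2K}^{N'}w_nz^{n-2K}$. Then
\begin{equation}\label{PP}
G'Q_+=1+z^{N'}-\sum_{0<n<N'}u_nz^n,\qquad G'Q_-=1+z^{N'}-\sum_{0<n<N'}v_nz^n .
\end{equation}
These are the polynomials $P'_\pm$ of a recurrence (\ref{rec}) of order $N'$, with exponents $u_n-v_n$, whose reduced pair is
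$(Q_+,Q_-)$. If $G'(1)=0$, it is a Gale--Robinson recurrence.
\end{lem}

\begin{proof}
We have $w_{2K}=w_{N'}=-1$. There are $2K-1$ zeros just before the first of these terms and just after the second, and
$w_{N'+2K}=1$. The solution $n\mapsto w_{N'+2K-n}$ has the same initial data as $w$, so $G'$ is palindromic.

Let $\tilde w$ equal $w$ on $[2K,N']$ and zero elsewhere. Then $Q_\pm\tilde w$ agrees with $Q_\pm w$ for $0<n<N'$, equals $-1$ at
$n=0$ and $n=N'$, and vanishes elsewhere. Its generating function is $-G'Q_\pm$, which proves (\ref{PP}). By (\ref{trop}),
$u_n=[u_n-v_n]_+$ and $v_n=[v_n-u_n]_+$. If $G'(1)=0$, then both monomials of the new recurrence have degree 2.
\end{proof}

\begin{propn}\label{coef}
Suppose that (\ref{wild}) holds and that the groupoid is not maximal. Then there is an $N'$ as in Lemma \ref{seg} with
$\kappa^{G'(1)}=1$. Hence, if $\kappa$ is not a root of unity, $(Q_+,Q_-)$ is a Gale--Robinson pair.
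\end{propn}

\begin{proof}
We keep the notation of the proof of Proposition \ref{crit}. By Proposition \ref{res} the orbit of $\ee$ is periodic. Call $n\ge0$ an
\emph{entry} if $\tau^n\ee=\ee$, and an \emph{exit} if $\tau^n\ee=-\ee$. Put $\varepsilon_n=1$ at an entry and $\varepsilon_n=-1$ at an
exit. By Lemma \ref{orbit} there are infinitely many exits.

\medskip\noindent\emph{Step 1: normalising $F$.}
Sum (\ref{trop}) over a period of the orbit of $\ee$. The sequences $u,v$ are nonnegative, and they are not both zero because $Q_\pm$
are coprime. Also $Q_\pm(1)>0$. Hence
\begin{equation}\label{sum}
\bar w:=\sum_{\text{period}}w_n>0 .
\end{equation}
Summing (\ref{drift}) now gives $L(1)=0$, so $f_1$ is invariant. A power of $F$ times a monomial still satisfies an equation
(\ref{dar}), so we may assume that $f$ itself is a convex invariant. Then (\ref{coc}) gives $\mu=0$ and $\sum k_\zeta=0$. By Lemma
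\ref{pos}(ii), $\delta=f(\ee)$ is a positive integer.

\medskip\noindent\emph{Step 2: choosing a weight.}
Let $D$ be the number of lattice points of $\Delta$. Choose $n_0$ so that $[0,n_0)$ contains $D$ exits. Choose $w$ in the hyperplane
$\eta=0$ so that the only integer vectors orthogonal to $w$ are the multiples of $\eta/r$. Take it so close to $\ee$ that, for $0\le n\le n_0$:
\begin{itemize}
\item $\eta(\tau^nw)$ has the sign of $\eta(\tau^n\ee)$ whenever the latter is nonzero;
\item every lattice point $m\in\Delta$ with $m\cdot\tau^nw=f(\tau^nw)$ satisfies $m\cdot\tau^n\ee=\delta$.
\end{itemize}
All times below lie in this range. Let $M^{(n)}$ be the product of the matrices applied in the first $n$ steps of the orbit of $w$, taking
$M_+$ when $\eta=0$. Then $\tau^nw=M^{(n)}w$ and $\tau^n\ee=M^{(n)}\ee$.

The integer form $\eta\circ M^{(n)}=\omega(\,\cdot\,,(M^{(n)})^{-1}\ee)$ vanishes at $w$ exactly when it is proportional to $\eta$, that is, when
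$M^{(n)}\ee=\pm\ee$. So $\eta(\tau^nw)=0$ exactly at the entries and exits. We call these times \emph{special}. At a special time
$\eta\circ M^{(n)}=\varepsilon_n\eta$, so $M^{(n)}$ normalises $\Sigma$.

\medskip\noindent\emph{Step 3: leading terms.}
Write $a\approx b$ if $|a-b|_w<|a|_w$. Let $Y_n,s_n,t_n,U_n$ denote the compositions of $Y,s,t,U$ with $\hp^{\,n}$. At a time $j$ that is not special,
$1+Y_j\approx1$ or $1+Y_j\approx Y_j$. Iterating (\ref{shear}) therefore gives, for $m\in\Z^{2K}$,
\begin{equation}\label{lead}
y^m\circ\hp^{\,n}\approx\mathrm{const}\cdot y^{m\circ M^{(n)}}\prod_{j<n\ \text{special}}(1+Y_j)^{-\varepsilon_j\,m\cdot\tau^n\ee}.
\end{equation}
In particular, if $j$ is special then $s_j\approx\mathrm{const}\cdot s^{\varepsilon_j}$, so that $Y_j\approx\bar Y_j:=c_js^{r\varepsilon_j}$ with $c_j\in\C^*$.
We call the value of $s^r$ at which $\bar Y_j=-1$ the \emph{location} of $j$.

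Since $\mu=0$ and $\sum k_\zeta=0$, we have $U_j\approx\bar U_j$ with $\bar U_j\in\C(s)$ as follows. If $j$ is not special then $\bar U_j$ is constant. If $j$ is special, the zeros and poles of
$\bar U_j$ in $\C^*$ lie over the location of $j$, and their orders add up to zero.

Next, $F\approx y^{m_0}\bar F(s)$, where $\bar F\in E[s]$ has degree less than $D$. Let $E'\subset E$ be the smallest $\Sigma$-stable subspace containing the
coefficients of $\bar F$. As $\Sigma$ is unipotent, there is a nonzero $\Sigma$-invariant linear form $\ell$ on $E'$; extend it to $E$. By the minimality of
$E'$, the polynomial $p_0=\ell(\bar F)$ is nonzero.

Now iterate (\ref{vec}), working modulo terms of smaller norm. At a time that is not special, $M_+\sigma_{t_j}$ may be replaced by $M_+$ or $M_-$. The shears at
special times can be moved past the matrices $M^{(j)}$, which normalise $\Sigma$. The result is
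\[
\rho(M^{(n)})F(\hp^{\,n}(y))\approx U_0\cdots U_{n-1}\,y^{m_0}\rho(\sigma)\bar F(s),
\]
where $\sigma$ is a shear whose coefficients have norm at most 1. Applying $\ell$ removes the shear:
\begin{equation}\label{hn}
h_n(\hp^{\,n}(y))\approx\bar U_0\cdots\bar U_{n-1}\,y^{m_0}p_0(s),\qquad h_n:=\ell\bigl(\rho(M^{(n)})F\bigr).
\end{equation}

The Laurent polynomial $h_n$ has its exponents in $\Delta$. The right side of (\ref{hn}) has norm $\exp f(w)=\exp f(\tau^nw)$. So only exponents $m$ with
$m\cdot\tau^nw=f(\tau^nw)$ contribute to the leading term on the left. For these, $m\cdot\tau^n\ee=\delta$, and $y^{m\circ M^{(n)}}$ is $y^{m_0}$ times a power of $s$.
Substitute (\ref{lead}) into (\ref{hn}), and note that $\approx$ is equality on $\C(s)$. We conclude that
\begin{equation}\label{poly}
p_0(s)\prod_{j<n}\bar U_j\prod_{j<n\ \text{special}}(1+\bar Y_j)^{\varepsilon_j\delta}\ \in\ \C[s,s^{-1}].
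\end{equation}

\medskip\noindent\emph{Step 4: some singularity is confined.}
We claim that some exit in $[0,n_0)$ has the same location as an earlier entry. Suppose not. Let $c$ be the location of an exit, and take $n-1$ to be the last exit before $n_0$
located at $c$. Add up the orders of (\ref{poly}) at the $r$ points where $s^r=c$. The $\bar U_j$ contribute nothing, no entry contributes, and each exit located at $c$
contributes $-r\delta$. The total is nonnegative, so $p_0$ has at least as many zeros over $c$ as there are exits located there. Summing over $c$ gives
$\deg p_0\ge D$, a contradiction.

\medskip\noindent\emph{Step 5: the condition on the coefficients.}
Let an entry $j$ and an exit $j+N'$, with $N'>0$, have the same location. Define $G'$ and $P'_\pm$ by Lemma \ref{seg}. We have $t_n=\beta\,y_n^{-Q_-}$ and
$1-t_n=\alpha\,y_n^{-Q_+}$, and also $P'_+Q_-=P'_-Q_+$. The variables $y_n$ therefore cancel from the product $t_j^{P'_+}(1-t)_j^{-P'_-}$. By (\ref{PP}), this gives
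\[
Y_j\,Y_{j+N'}\prod_{0<n<N'}t_{j+n}^{-u_n}(1-t_{j+n})^{v_n}=\bigl(\beta^{Q_+(1)}\alpha^{-Q_-(1)}\bigr)^{G'(1)} .
\]
If $u_n>0$ then $t_{j+n}\approx1$, and if $v_n>0$ then $1-t_{j+n}\approx1$. So the right side equals $\bar Y_j\bar Y_{j+N'}$. Evaluating at the common location shows that it is $1$.
Raising it to the power $G(1)$, and using $P_\pm(1)=2-S_\pm$, gives $\kappa^{G'(1)}=1$.
\end{proof}

\section{Reductions of Gale--Robinson type}

\subsection{A first integral}

First integrals for (\ref{GR}) are known from the Lax pair of the Hirota--Miwa equation \cite[Section 6]{fh}, from dimer models \cite{gk}, and from conservation laws \cite{mq}.
We need one that is defined on the reduced space and is nonconstant for all coefficients, so we include a derivation by the last method.

\begin{propn}\label{int}
For all $\alpha,\beta\in\C^*$, the reduced map of (\ref{GR}) has a nonconstant rational first integral.
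\end{propn}

\begin{proof}
By the symmetries of (\ref{GR}) we may assume that $N-p<q\le N/2$. Put $h=N-p-q$ and $d=\gcd(p,q)$, and let
\[
A_n=\frac{x_n\,x_{n+h+N-p}}{x_{n+h}\,x_{n+N-p}},\qquad C_n=\frac{x_n\,x_{n+h+N-q}}{x_{n+h}\,x_{n+N-q}} .
\]
The recurrence at $n+h$ and at $n$ gives, respectively, the two equalities
\[
\alpha A_n+\beta C_n=\frac{x_n\,x_{n+N+h}}{x_{n+N-p}\,x_{n+N-q}}=\alpha A_{n+p}+\beta C_{n+q}.
\]
Hence $H_n=\alpha\sum_{i=0}^{p/d-1}A_{n+di}+\beta\sum_{i=0}^{q/d-1}C_{n+di}$ has period $d$, and $\Pi=H_0\cdots H_{d-1}$ is a first integral of $\varphi$.

Each term of $\Pi$ is a multiple of $x_0^R$, where
\[
R=(1-z^h)\sum_{i=0}^{d-1}z^{i+dk_i}(1-z^{N-p_i}),\qquad k_i\in\Z,\quad p_i\in\{p,q\}.
\]
Here $G$ is the greatest common divisor of $(1-z^p)(1-z^{N-p})$ and $(1-z^q)(1-z^{N-q})$. It has a double root at $1$, as does $R$. By indecomposability its other roots $\zeta$ are simple.
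If $\zeta^p=\zeta^q=1$, then $R(\zeta)$ is a multiple of $\sum_{i<d}\zeta^i=0$. Otherwise $\zeta^h=1$ or $\zeta^{N-p}=\zeta^{N-q}=1$, and again $R(\zeta)=0$. So $G$ divides $R$, and
$\Pi$ is a rational function of the reduced variables.

For $\alpha=\beta=1$ and positive initial data we have $\Pi\ge A_0\cdots A_{d-1}$. The right side is a nontrivial monomial in $q+d\le N$ consecutive $x_n$, so $\Pi$ is nonconstant.
For other coefficients, move $(\alpha,\beta)$ along the line towards $(1,1)$ and expand $\Pi$ in the parameter of the line. Not all the Taylor coefficients are constant, and the first
nonconstant one is a first integral for the given $\alpha,\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{int} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is the case $k=0$ of the definition. Assume (1). Propositions \ref{crit} and \ref{res} show that neither (b) nor (c) holds.
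Then (3) follows from Proposition \ref{coef} in case (a), and from Proposition \ref{small} in case (d).
\end{proof}

\subsection{Integrable reductions with positive entropy}

It remains to show that alternative (3) is compatible with (\ref{wild}). We apply Lemma \ref{seg} to a later exit, as in the late confinement of Hietarinta and Viallet \cite{hv}.

\begin{thm}\label{late}
Every Gale--Robinson pair is the reduced pair of infinitely many coefficient-free recurrences (\ref{rec}) that satisfy (\ref{wild}) and have positive algebraic entropy.
\end{thm}

\begin{proof}
Start from (\ref{GR}), for which $G(1)=0$ and $Q_\pm$ have no positive root. By Propositions \ref{int} and \ref{crit} and Lemma \ref{pos}(ii), the orbit of $\ee$ has some period $T$.
Apply Lemma \ref{seg} with $N'=N+iT$, where $i\ge1$. With $\bar w$ as in (\ref{sum}), we get $G'(1)=-i\bar w<0$. So both monomials of the new recurrence have degree at least 3, and
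$G'$ has a root $\la>1$.

The sequence $d_n=\la^n$ solves $\min(P'_+d,P'_-d)=0$. The argument for (\ref{gauss}) applies equally to the unreduced map. It gives $\log|x_n|_d=\la^n$, where the weight $d$ is $(1,\la,\dots,\la^{N'-1})$.
The degree of $x_n$ in the initial data is therefore at least a positive constant times $\la^n$.
\end{proof}

\begin{exa}[Lifts of the Lyness 5-cycle]
For $Q_+=1-z+z^2$ and $Q_-=1+z^2$, the orbit of $\ee$ repeats the block $1,0,-1,0,1$, so the exits are at $5i+2$. Lemma \ref{seg} gives
\[
x_{n+5i+2}\,x_n=\prod_{j=0}^{i}x_{n+5j+1}+\prod_{j=0}^{i-1}x_{n+5j+3}\,x_{n+5j+4}.
\]
For $i=0$ this is the Lyness recurrence, and for $i=1$ it is a Somos-7 recurrence. For $i\ge2$ the entropy is positive. The first such case is
\[
x_{n+12}\,x_n=x_{n+1}x_{n+6}x_{n+11}+x_{n+3}x_{n+4}x_{n+8}x_{n+9}.
\]
Dividing by the last monomial shows that
\[
y_n=\frac{x_n\,x_{n+5}\,x_{n+10}}{x_{n+2}\,x_{n+3}\,x_{n+7}\,x_{n+8}}\qquad\text{satisfies}\qquad y_{n+2}\,y_n=y_{n+1}+1 .
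\]
So this cluster map has positive entropy, while its symplectic reduction has period 5 and is Liouville integrable. This is consistent with the entropy conjecture of \cite{fh}, but it shows that the
entropy of $\varphi$ does not decide the integrability of $\hp$.
\end{exa}

\begin{rem}[The remaining cases]\label{open}
Theorem \ref{main} leaves the dichotomy undecided only when all of the following hold: $\kappa$ is a root of unity, $N\ge8$, $\mathrm{rank}\,B\ge4$, $\la_+=\la_-<2$, every orbit of $\tau$ is bounded,
and $(Q_+,Q_-)$ is not a Gale--Robinson pair. For each $N$ at most finitely many exponent tuples meet these conditions, and we do not know whether any do. For such a tuple, Proposition \ref{crit}
still gives a maximal groupoid unless $\tau$ preserves a convex polytope containing the origin in its interior.
\end{rem}

\end{document}
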